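\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Failure of the Bipartite Swapping Conjecture\\ for Colorings and Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
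\maketitle

\begin{abstract}
Zhao (2011) conjectured that, for every graph $G$, the bipartite double cover $G\times K_2$ has at least as many proper $q$-colorings as two disjoint copies of $G$. We disprove this for every $q\ge3$. Whenever $\Delta>q$ there are connected $\Delta$-regular counterexamples of arbitrarily large girth, on which the inequality fails by a factor exponential in the number of vertices. The same holds for the antiferromagnetic Potts model with any edge weight $B<1-q/\Delta$. In the other direction, we prove the conjecture for all graphs of maximum degree $\Delta$ when $q\ge C_0\Delta$, where $C_0$ is an absolute constant. The number of colors that the inequality requires is thus determined up to a constant factor.

Our counterexamples rest on the coexistence of an ordered and a disordered phase, which Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda (2020) used to prove hardness of identity testing. We build such a coexistence inside the coloring model, and use it to carry one bit around an odd cycle while the colors themselves are forgotten.
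\end{abstract}

\section{Introduction}

Many extremal problems on independent sets and colorings are easier for bipartite graphs than for general graphs. A natural way to pass from one case to the other is to compare a graph $G=(V,E)$ with its \emph{bipartite double cover} $G\times K_2$. This graph has vertex set $V\times\{0,1\}$, and has edges $(u,0)(v,1)$ and $(u,1)(v,0)$ for every $uv\in E$. It has the same degrees as two disjoint copies of $G$, and no odd cycles. Odd cycles frustrate a repulsive interaction, so one expects the double cover to have the larger partition function.

For independent sets this is a theorem of Zhao~\cite{Zhao10}, whose proof is known as the \emph{bipartite swapping trick}. It extended Kahn's bound~\cite{Kahn} for regular bipartite graphs to all regular graphs. Zhao then conjectured the analogue for the number $P(G,q)$ of proper $q$-colorings~\cite{Zhao11}; see also the survey~\cite{Zhao17}.

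\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{Bipartite swapping conjecture.} For every graph $G$ and every integer $q\ge3$,
\[
P(G,q)^2\le P(G\times K_2,q).
\]
}}
\end{center}

Zhao proved the inequality when $q$ is sufficiently large in terms of the number of vertices. One motivation was the conjecture of Galvin and Tetali~\cite{GT} that $K_{\Delta,\Delta}$ has the most colorings per vertex among $\Delta$-regular graphs. Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} later proved that statement by a method that avoids the double cover. Lee, Oh and Seo~\cite{LOS} used Lorentzian polynomials to verify the swapping conjecture for graphs obtained from a bipartite graph by blowing up vertices into complete multipartite graphs, paths or even cycles. To our knowledge the conjecture has remained open for every $q\ge3$.

The question also makes sense at positive temperature. The \emph{antiferromagnetic Potts model} with edge weight $B\in[0,1)$ has partition function
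\[
Z(G)=\sum_{\sigma:V\to[q]}B^{\#\{uv\in E\,:\,\sigma_u=\sigma_v\}},
\]
and its Gibbs distribution gives each $\sigma$ probability proportional to its term. For $B=0$ we have $Z(G)=P(G,q)$. We write
\[
\Rat(G)=\frac{Z(G\times K_2)}{Z(G)^2}.
\]
For $q=2$ we always have $\Rat(G)\ge1$, and the same holds for every antiferromagnetic two-spin system~\cite{SSSZ}. For clique blow-ups of bipartite graphs it holds for all antiferromagnetic systems~\cite{LOS}.

\subsection{Our results}

Our first result refutes the conjecture.

\begin{thm}\label{thm:col}
Let $q\ge3$, $\Delta>q$ and $g\ge3$ be integers. There are a constant $c>0$ and arbitrarily large connected $\Delta$-regular graphs $G$ of girth at least $g$ such that
\[
P(G\times K_2,q)\le e^{-c|V(G)|}\,P(G,q)^2 .
\]
\end{thm}

This is the case $B=0$ of the next theorem. The condition $B<1-q/\Delta$ describes the region in which the $\Delta$-regular tree has several semi-translation-invariant Gibbs measures~\cite{BW,GSV}.

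\begin{thm}\label{thm:potts}
Let $q,\Delta,g\ge3$ be integers and let $0\le B<1-q/\Delta$. There are a constant $c>0$ and arbitrarily large connected $\Delta$-regular graphs $G$ of girth at least $g$ with $\Rat(G)\le e^{-c|V(G)|}$.
\end{thm}

In particular, for each $q\ge3$ the inequality fails at every temperature. The condition on the degree in Theorem~\ref{thm:col} is of the right order.

\begin{thm}\label{thm:pos}
There is an absolute constant $C_0$ such that every graph $G$ of maximum degree at most $\Delta$ satisfies $P(G,q)^2\le P(G\times K_2,q)$ for all integers $q\ge C_0\Delta$. Equality holds if and only if $G$ is bipartite.
\end{thm}

We leave the range $\Delta\le q<C_0\Delta$ open. Our counterexamples are obtained by compactness, and we give no bound on the size of the smallest one.

\subsection{Our techniques}

The starting point is the gadget of Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV}. For $q\ge3$ the ferromagnetic mean-field Potts model has a first-order transition, at which an ordered and a disordered phase coexist. In the ordered phase the gadget imposes a color on whatever is attached to it. In the disordered phase it exerts almost no influence. The ratio between the weights of the two phases can be prescribed. In~\cite{BCSV} this converts approximate counting into identity testing. Goldberg and Jerrum~\cite{GJ12} had used the same transition to prove hardness of counting.

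We call such a gadget a \emph{switch}, and its two phases \emph{on} and \emph{off}. Arrange an odd number $k$ of switches in a ring, and let neighbors repel each other strongly. After tuning the weights, either all switches are off, or all are on and their colors properly color the ring. Both alternatives have the same weight per switch. Since $q\ge3$, neither is sensitive to the parity of a long ring. The normalized partition function is therefore close to $2$. The double cover is a ring of $2k$ switches, so its normalized partition function is also close to $2$, whereas the conjecture requires about $4$. Section~\ref{sec:ring} makes this precise.

The main work, in Section~\ref{sec:switch}, is to build a switch from a bipartite graph of degree $\Delta$ with only repulsive edges. Subdivided edges provide attractive interactions, as in~\cite{GJ14}. To bypass the degree bound we use gadgets whose ports are nearly independent given a phase, following Sly~\cite{Sly} and Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV}. We obtain them from a first moment calculation and de Finetti's theorem, without identifying their phases. One obstacle remains. For even $q$, the phases of random regular bipartite graphs favor exactly half of the colors~\cite{GSV}. Such phases alternate rigidly around a ring, as in the Ising model. We show that a suitable mean-field system of these gadgets has a first-order transition in a different direction.

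For Theorem~\ref{thm:pos}, proved in Section~\ref{sec:pos}, we expand $\log\Rat(G)$ over vertex subsets and group the subsets by their shortest odd cycle. We show that each group has positive total. The estimates use the polymer representation of the chromatic polynomial~\cite{Sokal} and an induction in the style of Dobrushin~\cite{Dob}.

\section{Counterexamples from phase coexistence}\label{sec:ring}

In this section we deduce Theorem~\ref{thm:potts} from the existence of switches. Throughout Sections~\ref{sec:ring} and~\ref{sec:switch} we fix $q,\Delta,B,g$ as in that theorem and put
\[
\lambda=\frac{1-B}{q-1+B}\in\Big(0,\frac12\Big].
\]
The hypothesis on $B$ is equivalent to $(\Delta-1)\lambda>1$. In particular $\Delta\ge4$.

For $u\in\R^q$ let $\av(u)=\frac1q\sum_au_a$. Products and powers of vectors are taken coordinatewise. Let $\V=\{x\in\R^q:\av(x)=0\}$, with inner product $\ip xy=\av(xy)$ and norm $|x|$. We represent the color $a$ by the vector $e_a\in\V$ whose $a$-th coordinate is $q-1$ and whose other coordinates are $-1$. Thus $\ip{e_a}x=x_a$. A point $x$ of the simplex $\Sigma=\operatorname{conv}\{e_1,\dots,e_q\}$ defines the distribution $\rho_x(a)=(1+x_a)/q$, under which $e_a$ has mean $x$.

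The Potts weight of an edge with colors $a,b$ is proportional to $1-\lambda\ip{e_a}{e_b}\in[0,1+\lambda]$. Hence $\Rat(G)=\hat Z(G\times K_2)/\hat Z(G)^2$, where
\[
\hat Z(G)=\E\prod_{uv\in E}\big(1-\lambda\ip{e_{\sigma_u}}{e_{\sigma_v}}\big)
\]
and $\sigma$ is uniform on $[q]^V$.

\subsection{Step 1: Sources and networks}

We first introduce vertices of unbounded degree that can be simulated within the degree bound.

\begin{defn}
A \emph{gadget} is a bipartite graph of maximum degree at most $\Delta$ and girth at least $g$, with a list of vertices called \emph{ports}. The ports lie on one side, have degree at most $\Delta-1$, and are at pairwise distance at least $g$. The \emph{port law} is the joint distribution of their colors under the Gibbs distribution.

A probability measure $\pi$ on $\Sigma$ is \emph{realizable} if, for every $k$, the distribution $\int\rho_x^{\otimes k}\,d\pi(x)$ is a limit of port laws.
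\end{defn}

Weak limits of realizable measures are realizable. Since $\pi$ is determined by its moments, a realizable measure is invariant under permutations of the colors.

\begin{defn}
A \emph{network} $\Net$ is a finite loopless multigraph with \emph{ordinary vertices} and \emph{sources}. The ordinary vertices have degree at most $\Delta$ and induce a forest. Every vertex $v$ carries a spin $x_v\in\Sigma$. Its prior is uniform on $\{e_1,\dots,e_q\}$ if $v$ is ordinary, and is a given realizable measure if $v$ is a source. The partition function $\hat Z(\Net)$ is the expectation of $\prod_{uv}(1-\lambda\ip{x_u}{x_v})$ under the product of the priors. The Gibbs distribution is defined accordingly.
\end{defn}

To \emph{implement} a network, we replace each source by a gadget and attach each incident edge to its own port. An \emph{output} of a network is either a fresh sample from $\rho_{x_v}$ for a source $v$, or the color of an ordinary vertex of degree at most $\Delta-1$.

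\begin{lemma}\label{lem:sub}
Let $\Net$ be a network.
\begin{enumerate}[(i)]
\item Every implementation $G$ has maximum degree at most $\Delta$ and girth at least $g$. As the port law of each gadget tends to the mixture given by the prior of its source, $\hat Z(G)$ divided by the product of the $\hat Z$ of the gadgets tends to $\hat Z(\Net)$.
\item Suppose that $\Net$ is bipartite and $\hat Z(\Net)>0$. Take outputs on one side, with the ordinary ones in distinct trees of the forest. Then their joint distribution is a limit of port laws.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle that is not inside a gadget passes through a gadget between two distinct ports, so it has length at least $g$. The ratio in (i) is the expected product of the weights of the network edges, when the ports follow their port laws. It is continuous in these laws. In the limit the ports of a source $v$ are independent with law $\rho_{x_v}$. Each port lies on one network edge, so averaging over its color replaces its spin by $x_v$. This proves (i).

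For (ii), represent each fresh sample by a spare port, and repeat the argument with the colors of the outputs prescribed. The implementation is bipartite. A path between two outputs passes through a gadget between distinct ports. So the implementation is a gadget whose ports are the outputs.
\end{proof}

For a uniform color $a$ we have $\E e_a=0$ and $\E\ip x{e_a}\ip{e_a}y=\ip xy$. A path of length $\ell$ with ordinary interior vertices therefore contributes the weight $1+(-\lambda)^\ell\ip xy$, where $x,y$ are the spins at its ends. For $J\ge0$, take $\lfloor J\lambda^{-\ell}\rfloor$ such paths in parallel and let $\ell\to\infty$ through even or odd values. The weight converges uniformly to
\[
e^{J\ip xy}\quad(\text{an \emph{even link}})\qquad\text{or}\qquad e^{-J\ip xy}\quad(\text{an \emph{odd link}}).
\]
By passing to this limit, we may use links between sources in Lemma~\ref{lem:sub}. In a bipartite network an even link joins two sources on the same side, or a source to itself.

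\subsection{Step 2: A ring of switches}

\begin{defn}
Let $\mathsf U_v$ be the uniform measure on the orbit of $v\in\Sigma$ under permutations of the colors. We call $v$ \emph{switchable} if $(1-p)\delta_0+p\,\mathsf U_v$ is realizable for every $p\in(0,1)$.
\end{defn}

\begin{thm}\label{thm:switch}
There are an integer $1\le j<q/2$ and a real $\theta>0$ such that the vectors $x_S=\theta(\one_S-j/q)$, for $S\subseteq[q]$ with $|S|=j$, are switchable.
\end{thm}

We prove Theorem~\ref{thm:switch} in Section~\ref{sec:switch}. It gives a first counterexample.

\begin{lemma}\label{lem:ring}
There is a connected graph $G_0$ with $\Rat(G_0)<1$ that has maximum degree at most $\Delta$, girth at least $g$, and a vertex of degree $2$.
\end{lemma}

\begin{proof}
Let $D=\binom{q-j}{j}$ and $t>0$. A \emph{switch} is a source whose prior gives relative weight $1$ to the spin $0$ and relative weight $\zeta=e^{-tj^2/q}/D$ to each spin $x_S$. Let $\Net_k$ consist of $k$ switches in a ring, with consecutive switches joined by an odd link of strength $J=tq/\theta^2$. This link has weight $e^{-t(|S\cap S'|-j^2/q)}$ between the spins $x_S$ and $x_{S'}$. It has weight $1$ if either spin is $0$.

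Thus $\hat Z(\Net_k)=a^k\tr T^k$, where $a>0$ normalizes the prior and $T$ is the symmetric matrix
\[
T(0,0)=1,\qquad T(0,S)=\sqrt\zeta,\qquad T(S,S')=e^{-t|S\cap S'|}/D.
\]
As $t\to\infty$, the matrix $T$ tends to the block diagonal matrix with blocks $1$ and $A$, where $A(S,S')=\one[S\cap S'=\emptyset]/D$. The matrix $A$ is the random walk on the Kneser graph. That graph is connected and not bipartite because $q>2j$. Hence $\tr A^k\to1$, and we can fix an odd $k\ge3$, and then $t$, so that
\[
\frac{\hat Z(\Net_{2k})}{\hat Z(\Net_k)^2}=\frac{\tr T^{2k}}{(\tr T^k)^2}<\frac23 .
\]
Implement $\Net_k$ and $\Net_{2k}$ as graphs $G_k$ and $G_{2k}$. Use the same long odd paths for every link and the same gadget for every switch. By Lemma~\ref{lem:sub}(i) we can ensure that $\hat Z(G_{2k})<\hat Z(G_k)^2$.

Each gadget of $G_k$ is bipartite with its ports on one side. So the $i$-th gadget lifts to two copies $\Gamma_{i,0}$ and $\Gamma_{i,1}$ in $G_k\times K_2$, where the ports of $\Gamma_{i,b}$ lie in layer $b$. The odd paths lift to paths from $\Gamma_{i,b}$ to $\Gamma_{i+1,1-b}$. Since $k$ is odd, these copies form a single ring, and $G_k\times K_2\cong G_{2k}$. Therefore $\Rat(G_k)<1$.

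Finally, $\Rat$ is multiplicative over components, so some component $G_0$ has $\Rat(G_0)<1$. It is not bipartite, so it contains a path from a link and hence a vertex of degree $2$.
\end{proof}

\subsection{Step 3: Connected regular graphs}

\begin{proof}[Proof of Theorems~\ref{thm:col} and~\ref{thm:potts}]
Consider a bipartite graph with two terminals. By symmetry, its weight as a function of their colors $a,b$ is proportional to $1+\tau\ip{e_a}{e_b}$ for some $\tau\in[-1,1]$. We call $\tau$ the \emph{transmissivity}. It equals $-\lambda$ for an edge, and it is multiplicative under composition in series.

Fix a connected $\Delta$-regular bipartite graph $F$ of girth at least $g$; these exist by~\cite{ES} and passing to the double cover. Delete one edge of $F$ and take its ends as terminals. The graph stays connected, since regular bipartite graphs of degree at least $2$ have no bridges. A \emph{cable} consists of $r$ copies of this graph alternating in series with $r+1$ single edges. Its interior vertices have degree $\Delta$, and its transmissivity is at most $\lambda^{r}$ in absolute value. A cable lifts to two cables in the double cover. So for large $r$, adding a cable between any two vertices of any graph changes $\log\Rat$ by at most $8q\lambda^r$. The two vertices may coincide.

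Take an even number $N$ of copies of $G_0$, and give each vertex $v$ exactly $\Delta-\deg(v)$ slots. Each copy has at least two slots, and the total number is even. Use two slots per copy to join the copies cyclically by cables. Pair the remaining slots by cables arbitrarily. For $r\ge g$, the resulting graph $G$ is connected, $\Delta$-regular and of girth at least $g$. Moreover,
\[
\log\Rat(G)\le N\big(\log\Rat(G_0)+4q\lambda^r\Delta|V(G_0)|\big).
\]
Fix $r$ so that the bracket is negative. Then $|V(G)|=O(N)$, and the theorems follow.
\end{proof}

\section{Switches in bounded degree graphs: proof of Theorem~\ref{thm:switch}}\label{sec:switch}

We first find a nontrivial source. We then couple many copies of it to create a coexistence, and finally adjust the direction of the ordered phase.

\subsection{Long-range order from the first moment}

\begin{lemma}\label{lem:lro}
There is a realizable measure $\pi_0$ supported on a sphere $\{|x|=r_0\}$ with $r_0>0$.
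\end{lemma}

\begin{proof}
It suffices to find a realizable $\pi\ne\delta_0$. Indeed, an even link from a source to itself shows that the measure proportional to $e^{J|x|^2}\pi$ is realizable. We may then take a weak limit point as $J\to\infty$.

\medskip\noindent\textbf{First moment.}\ \
Let $\mathbf G$ be the bipartite configuration model with $n$ vertices on each side and $\Delta$ half-edges at each vertex. Let $P_0(a,b)=q^{-2}(1-\lambda\ip{e_a}{e_b})$. Let $P$ be a rational distribution on the support of $P_0$, with marginals $\alpha,\alpha'$, and let $n\to\infty$ through multiples of its denominator.

Up to polynomial factors, a uniform assignment has color frequencies $\alpha,\alpha'$ on the two sides with probability $\exp(-n\KL(\alpha\|\rho_0)-n\KL(\alpha'\|\rho_0))$. Given this, the edges have frequencies $P$ with probability $\exp(-\Delta n\KL(P\|\alpha\otimes\alpha'))$. Multiplying by the weight of the edges gives $\E\hat Z(\mathbf G)\ge e^{\Phi(P)n-o(n)}$, where
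\[
\Phi(P)=(\Delta-1)\big(\KL(\alpha\|\rho_0)+\KL(\alpha'\|\rho_0)\big)-\Delta\KL(P\|P_0).
\]
Take a unit vector $x\in\V$ and $P(a,b)=P_0(a,b)(1+t(x_a-x_b))$. Its marginals are $\rho_{\pm t(1+\lambda)x}$, so
\[
\Phi(P)=(\Delta-1)(1+\lambda)^2t^2-\Delta(1+\lambda)t^2+O(t^3)=(1+\lambda)\big((\Delta-1)\lambda-1\big)t^2+O(t^3).
\]
This is positive for small $t$, and stays positive for a nearby rational $P$. Hence $\E\hat Z(\mathbf G)\ge e^{c_1n}$ for some $c_1>0$ and infinitely many $n$.

\medskip\noindent\textbf{Correlated ports.}\ \
Generate $\mathbf G$ by repeatedly pairing a uniform free half-edge on the left with one on the right. Keep the new edge if its ends are at distance at least $g$ in the graph of kept edges, and discard it otherwise. Let $H_i$ be the graph of kept edges after $i$ steps, and let $M_i=\hat Z(H_i)(1+\lambda)^{\#\text{discarded}}$. Then $M_0=1$, $M_{i+1}\le2M_i$ and $\hat Z(\mathbf G)\le M_{\Delta n}$.

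Let $\E_i$ denote expectation under the Gibbs distribution of $H_i$. Let $y$ and $y'$ be the averages of $e_{\sigma_u}$ over the free half-edges on the two sides. Keeping $uv$ multiplies $M_i$ by $1-\lambda\E_i\ip{e_{\sigma_u}}{e_{\sigma_v}}$. Fix $\eps>0$. While at least $\eps n$ half-edges are free on each side, an edge is discarded with probability $O(1/n)$. So the conditional expectation of $M_{i+1}/M_i$ is at most $1-\lambda\E_i\ip y{y'}+O(1/n)$.

If $\E_i|y|^2$ and $\E_i|y'|^2$ were at most $\eps$ at all such steps, we would get
\[
\E\hat Z(\mathbf G)\le(1+\eps+O(1/n))^{\Delta n}\,2^{\eps n}.
\]
For small $\eps$ this contradicts the first moment bound. So for infinitely many $n$, some outcome $H_i$ has at least $\eps n$ free half-edges on each side and, say, $\E_i|y|^2>\eps$.

The numbers $\E_i\ip{e_{\sigma_u}}y$ are at most $q$, and their average over the free left half-edges exceeds $\eps$. So $\Omega(n)$ left vertices of degree less than $\Delta$ have $\E_i\ip{e_{\sigma_u}}y\ge\eps/2$. Greedily choose $\Omega(n)$ of them at pairwise distance at least $g$, and declare them ports. By Cauchy--Schwarz, the average $z$ of $e_{\sigma_u}$ over \emph{any} nonempty set of ports satisfies
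\begin{equation}\label{eq:corr}
\E_i|z|^2\ge\eps^2/(4q).
\end{equation}

\medskip\noindent\textbf{Exchangeable ports.}\ \
By Ramsey's theorem, for every $r$ one of these gadgets has $2r$ ports such that all increasing $r$-tuples of them have laws within total variation distance $1/r$ of each other. Consider the colors of the first $r$ of these ports, and pass to a subsequential limit as $r\to\infty$. We obtain an infinite sequence of colors in which, for every $k$, all increasing $k$-tuples have the same law.

By Ryll-Nardzewski's form of de Finetti's theorem~\cite[Theorem~1.1]{Kal}, every such sequence is a mixture of i.i.d.\ sequences. Its mixing measure $\pi$ is realizable by construction. Applying~\eqref{eq:corr} to larger and larger sets gives $\int|x|^2d\pi>0$.
\end{proof}

Define $\Lambda(h)=\log\int e^{\ip hx}d\pi_0(x)$ for $h\in\V$. Let $m(h)=\nabla\Lambda(h)\in\Sigma$ be the mean of the tilted measure. The permutation-invariant forms of degrees $1$, $2$ and $3$ on $\V$ are the multiples of $0$, $|h|^2$ and $\av(h^3)$. Hence, for some $s>0$ and $\kappa_0\in\R$,
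\begin{equation}\label{eq:taylor}
\Lambda(h)=\tfrac s2|h|^2+\tfrac{\kappa_0}3\av(h^3)+O(|h|^4),\qquad m(h)=sh+\kappa_0Q(h)+O(|h|^3),
\end{equation}
where $Q(h)=h^2-\av(h^2)$.

The covariance of $\pi_0$ is nonsingular, so $\Lambda$ is strictly convex. Also, $m$ commutes with permutations. If $h'\ne h$ is obtained from $h$ by exchanging the coordinates $a$ and $b$, then $\ip{m(h)-m(h')}{h-h'}>0$. It follows that
\begin{equation}\label{eq:order}
h_a>h_b\iff m(h)_a>m(h)_b .
\end{equation}

\subsection{Phase coexistence in a mean-field system of sources}

Call a nonzero vector in $\V$ \emph{balanced} if it takes exactly two values, each $q/2$ times. There are no balanced vectors when $q$ is odd. These are the directions that the ordered phase must avoid. The following inequality is proved in Appendix~\ref{app:bal}.

\begin{lemma}\label{lem:bal}
If $h$ is balanced, then $\Lambda(h)<\frac s2|h|^2$.
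\end{lemma}

The next lemma provides the repeating unit of our mean-field system.

\begin{lemma}\label{lem:block}
There are a bipartite network with sources $x_0,\dots,x_r$ on one side, and coefficients $c_1,\dots,c_r\ge0$, with the following properties. The source $x_0$ is isolated and has prior $\pi_0$. Put $z=x_0+\sum_ic_ix_i$ and $f(h)=\log\E e^{\ip hz}$, with expectation under the Gibbs distribution. Then
\[
\beta_*:=\sup_{h\ne0}\frac{f(h)}{|h|^2}\;>\;\lim_{h\to0}\frac{f(h)}{|h|^2},
\]
and the supremum is attained on a compact set $\M\subseteq\V\setminus\{0\}$ that contains no balanced vector.
\end{lemma}

\begin{proof}
Let $\phi(h)$ be $f(h)/|h|^2$ minus its limit at $0$. Since $f$ grows at most linearly, it suffices to make $\sup\phi$ positive and larger than the supremum over balanced vectors. Put $\phi_0(h)=\Lambda(h)/|h|^2-s/2$. If $\kappa_0\ne0$, then $r=0$ and $\phi=\phi_0$ work, by~\eqref{eq:taylor} and Lemma~\ref{lem:bal}.

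Suppose now that $\kappa_0=0$, so that all first and third moments of $\pi_0$ vanish. A \emph{star} consists of three sources $x_1,x_2,x_3$ with prior $\pi_0$ and a common ordinary neighbor. Its weight is
\[
w=1+\lambda^2\sum_{i<i'}\ip{x_i}{x_{i'}}-\lambda^3\av(x_1x_2x_3),
\]
which has mean $1$ under the priors. In the mean of $w\ip h{x_1+x_2+x_3}^3$, only the monomials of degree two in each source survive. So this mean equals $-6\lambda^3s^3\av(h^3)$.

Let $\Lambda_1$ be the log-moment generating function of $x_1+x_2+x_3$ in a star. Let $\phi_1(h)$ be $\Lambda_1(h)/|h|^2$ minus its limit at $0$. Then $\phi_1$ is bounded, and for unit vectors $u$,
\[
\phi_1(tu)=-\lambda^3s^3\av(u^3)\,t+O(t^2),\qquad\phi_0(tu)=O(t^2).
\]
In particular there is $L>0$ with $\phi_1(tu)\le L\min\{t^2,1\}$ for all balanced unit vectors $u$. Put $\omega=s/(4L)$. Take $N_0$ disjoint stars, and give all their sources the coefficient $c=\sqrt{\omega/N_0}$. Then
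\[
\phi(h)=\phi_0(h)+\omega\,\phi_1(ch).
\]
We let $N_0\to\infty$, so that $c\to0$.

Fix $u$ with $\av(u^3)<0$, and take $t=\eps c$ with $\eps>0$ a small constant. This gives $\sup\phi=\Omega(c^2)$.

Next let $u$ be balanced, and fix $t_0>0$. By Lemma~\ref{lem:bal}, $\phi_0(tu)$ is negative for $t>0$, and it tends to $-s/2$ as $t\to\infty$. Choose $t_1$ with $\phi_0(tu)\le-s/4$ for $t\ge t_1$. Then $\phi(tu)\le0$ for $t\ge t_1$. For small $c$ we also have $\phi(tu)\le0$ on $[t_0,t_1]$. On $(0,t_0]$ we have $\phi(tu)\le\omega Lc^2t_0^2$. As $t_0$ is arbitrary, the supremum of $\phi$ over balanced vectors is $o(c^2)$. So a large $N_0$ works.
\end{proof}

Call a nonzero finite measure $\nu$ on $\M$ \emph{admissible} if, for every $\tau\in\R$, the image of $\delta_0+e^{-\tau|h|^2}\nu$ under $m$ is realizable after normalization.

\begin{lemma}\label{lem:coex}
There is an admissible measure.
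\end{lemma}

\begin{proof}
Take $N$ copies of the network in Lemma~\ref{lem:block}, with variables $z_1,\dots,z_N$. For $\beta>0$, even links among the sources produce the additional weight
\[
\exp\Big(\frac{|z_1+\dots+z_N|^2}{4\beta N}\Big)\;\propto\;\int_\V\exp\big(\ip h{z_1+\dots+z_N}-\beta N|h|^2\big)\,dh .
\]
This is the standard Gaussian linearization of a mean-field interaction; see, e.g.,~\cite{EN}. Regard $h$ as an additional variable. Its law $\mu_{N,\beta}$ has density proportional to $\exp(N(f(h)-\beta|h|^2))$. Given $h$, the copies of $x_0$ are independent with mean $m(h)$. Take one output from each of $k$ copies of $x_0$. By Lemma~\ref{lem:sub}, $\int\rho_{m(h)}^{\otimes k}\,d\mu_{N,\beta}(h)$ is a limit of port laws.

Choose $\beta_1\in(0,\beta_*)$ and a closed ball $O$ around $0$ on which $f(h)\le\beta_1|h|^2$. By Laplace's method, $\mu_{N,\beta}(O)$ tends to $1$ for fixed $\beta>\beta_*$, and to $0$ for fixed $\beta\in(\beta_1,\beta_*)$. By continuity there are $\beta_N\to\beta_*$ with $\mu_{N,\beta_N}(O)=1/2$.

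For each $\tau$, the measures $\mu_{N,\beta_N+\tau/N}$ concentrate on $\{0\}\cup\M$, which is the set of maximizers of $f(h)-\beta_*|h|^2$. Along a subsequence, $\mu_{N,\beta_N}$ converges to $\frac12(\delta_0+\nu)$ for a probability measure $\nu$ on $\M$. Since $\mu_{N,\beta_N+\tau/N}\propto e^{-\tau|h|^2}\mu_{N,\beta_N}$, these measures converge along the same subsequence to a multiple of $\delta_0+e^{-\tau|h|^2}\nu$. Hence $\nu$ is admissible.
\end{proof}

\begin{lemma}\label{lem:orbit}
There is a switchable vector that is neither zero nor balanced.
\end{lemma}

\begin{proof}
We reduce the ordered phase to a single orbit by attaching weights to one source with spin $x$. An even link from the source to itself gives $w_1(x)=e^{|x|^2}$. For $2\le i\le q$, take an ordinary path on $2i-1$ vertices, and join its odd-numbered vertices to the source. This keeps the network bipartite, and it gives the weight
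\[
w_i(x)=\E\prod_{l=1}^i(1-\lambda x_{a_l}).
\]
Here $a_1$ is a uniform color, and $a_{l+1}$ repeats $a_l$ with probability $\lambda^2$ and is resampled otherwise. Thus $w_2(x)=1+\lambda^4|x|^2$. In general, $w_i(x)$ is a nonzero multiple of $\av(x^i)$ plus a polynomial in $\av(x^2),\dots,\av(x^{i-1})$. So $w_2(x),\dots,w_q(x)$ determine the orbit of $x$. Each $w_i$ is positive on $\Sigma$ and equals $1$ at $0$.

Let $\nu$ be admissible and put $\psi_i(h)=|h|^{-2}\log w_i(m(h))$. Attaching $n$ copies of $w_i$ shows that $\exp(n|h|^2(\psi_i(h)-t))\,\nu$ is admissible for every real $t$. Choose $t=t_n$ to make it a probability measure. Then $t_n$ tends to the maximum of $\psi_i$ on the support of $\nu$. A weak limit point of these measures is admissible, and it is supported where that maximum is attained.

Do this for $i=1,\dots,q$ in turn. We obtain an admissible $\nu$ on whose support every $\psi_i$ is constant. The ratio $\psi_2/\psi_1$ is a strictly decreasing function of $|m(h)|$. So $|m(h)|$ is constant on the support, hence so is $|h|$, and hence so is every $w_i(m(h))$. Thus $m$ maps the support into the orbit of a single vector $v$.

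By invariance, the image of $\nu$ is a multiple of $\mathsf U_v$. Varying $\tau$ gives every weight $p\in(0,1)$, so $v$ is switchable. By~\eqref{eq:order} and Lemma~\ref{lem:block}, $v$ is neither zero nor balanced.
\end{proof}

\subsection{Making the ordered phase two-valued}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
The set of switchable vectors is closed. If $v$ is switchable, then so are
\[
-\lambda v,\qquad b(v):=\frac{(1-\lambda v)^2}{\av((1-\lambda v)^2)}-1,\qquad m(cv)\quad(c\ge0).
\]
To see this, start with a source of prior $(1-p)\delta_0+p\mathsf U_v$. For the first two vectors, take as outputs $k$ ordinary vertices, each joined to the source by one edge or by two edges, respectively. For the third, take one output from each of $k$ sources of prior $\pi_0$, each joined to the source by an even link of strength $c$. Given the spin of the original source, the outputs are independent with the required law. In each case the odds $p/(1-p)$ are multiplied by a constant, which we cancel by the choice of $p$.

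Let $\D$ be the closure of $\{cv: c\ge0,\ v\text{ switchable}\}$. Then $\D$ is closed under multiplication by all real scalars, and $m(h)$ is switchable for every $h\in\D$. We have $b(v)=-2\lambda v+\lambda^2Q(v)+O(|v|^3)$. By~\eqref{eq:taylor}, each of the two maps $m(h)/s$ and $-b(m(h))/(2\lambda s)$ has the form
\[
\Theta(h)=h+\kappa\,Q(h)+O(|h|^3),
\]
and their values of $\kappa$ differ by $\lambda s/2$. Choose one with $\kappa\ne0$. It maps $\D$ into $\D$ and commutes with permutations.

Let $v$ be given by Lemma~\ref{lem:orbit}. As $v$ is not balanced, its maximum or its minimum is attained fewer than $q/2$ times. Replacing $v$ by $-v\in\D$ if necessary, we may assume that the set $S$ on which $v$ is maximal has size $j<q/2$. Consider the nonempty compact set
\[
\D_S=\{h\in\D:\ h_a=\max h\text{ for all }a\in S,\ \ \max h-\min h=1\}.
\]
Let $h$ minimize $r(h)=\max_{a\notin S}h_a-\min h$ over $\D_S$. A multiple of $v$ shows that $r(h)<1$.

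Suppose that $r(h)>0$. Let $t_1>t_2>t_3$ be the largest, second largest and smallest values of $h$. For small $\eps\ne0$, the vector $h'=\Theta(\eps h)/\eps\in\D$ has the same ties and strict inequalities among its coordinates as $h$. Moreover,
\[
h'_a-h'_b=(h_a-h_b)\big(1+\eps\kappa(h_a+h_b)\big)+O(\eps^2).
\]
So a positive multiple of $h'$ lies in $\D_S$, and its value of $r$ is $r(h)(1-\eps\kappa(t_1-t_2))+O(\eps^2)$. Taking $\eps\kappa>0$ contradicts minimality.

Hence $r(h)=0$, which means that $h=\one_S-j/q$. The vector $m(h)$ is switchable, and by~\eqref{eq:order} it is a positive multiple of $h$.
\end{proof}

\section{The inequality with many colors}\label{sec:pos}

In this section we prove Theorem~\ref{thm:pos}. We now take $B=0$, so $\lambda=1/(q-1)$. The graph $G=(V,E)$ has $n$ vertices and maximum degree at most $\Delta$, and $q\ge C_0\Delta$.

\subsection{Grouping by the shortest odd cycle}

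For a function $F:2^V\to\R$ let $[S]F=\sum_{T\subseteq S}(-1)^{|S\setminus T|}F(T)$, so that $F(V)=\sum_S[S]F$. Put $\Psi(S)=\log\Rat(G[S])$. If $G[S]$ is bipartite, then $[S]\Psi=0$.

Give the edges lengths in $(1,1+1/n)$ with distinct subset sums. Then every non-bipartite subgraph has a unique shortest odd cycle, and a path or cycle with fewer edges is shorter. A shortest odd cycle of $G[S]$ has no chord. For an induced odd cycle $C$, which we identify with its vertex set, define
\[
\F_C=\{U\subseteq V\setminus C: C\text{ is the shortest odd cycle of }G[C\cup U]\},\qquad W_C=\sum_{U\in\F_C}[C\cup U]\Psi .
\]

\begin{lemma}\label{lem:WC}
If $C_0$ is large enough, then $W_C>0$ for every induced odd cycle $C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We have $\log\Rat(G)=\sum_CW_C$, and the sum is empty exactly when $G$ is bipartite.
\end{proof}

From now on we fix $C$, let $\ell$ be its number of edges, and write $\F=\F_C$. The family $\F$ is closed under taking subsets.

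\begin{lemma}\label{lem:geom}
\begin{enumerate}[(i)]
\item A set $U$ lies in $\F$ if and only if every component of $G[U]$ does.
\item If $\{x\}\in\F$, then $x$ has at most three neighbors on $C$.
\item If $Y\in\F$ is connected and $|Y|\le\ell/10$, then its neighbors on $C$ lie in an arc with at most $2|Y|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{ear} is a path with distinct ends on $C$ and nonempty interior outside $C$. Suppose its interior lies in a member of $\F$. Then the ear is longer than the arc of the same parity between its ends. Otherwise the ear and the other arc would form a shorter odd cycle.

For (i), suppose that all components of $G[U]$ lie in $\F$. Let $C'\ne C$ be an odd cycle of $G[C\cup U]$. If $C'$ meets $C$ in at most one vertex, it uses only one component, so it is longer than $C$. Otherwise replace each of its ears by the arc of the same parity. This yields a shorter odd closed walk in $C$, which must use every edge of $C$. So again $C'$ is longer than $C$.

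For (ii), four neighbors would cut $C$ into four arcs. One of these is odd, and with $x$ it forms an odd cycle with fewer than $\ell$ edges.

For (iii), any two neighbors are joined by an ear with at most $|Y|+1\le2|Y|\le\ell/5$ edges. So their distance on $C$ is at most $2|Y|$, and the claim follows.
\end{proof}

We delete all vertices $x\notin C$ with $\{x\}\notin\F$. This does not change $W_C$. Every vertex now has at most three neighbors on $C$.

\subsection{Bounds on the coefficients}

Let $K$ be a large absolute constant; we choose $C_0$ after $K$. Put $\mu=360/q$. Give each vertex $v$ a weight $K_v\ge1$, equal to $1/\mu$ on $C$ and to $K$ elsewhere. For $x\notin C$ define
\[
\|F\|=\sum_S\big|[S]F\big|\prod_{v\in S}K_v,\qquad\|F\|_x=\sum_{S\ni x}\big|[S]F\big|\prod_{v\in S}K_v .
\]
Since $[S](FF')=\sum_{S'\cup S''=S}[S']F\cdot[S'']F'$, we have
\[
\|FF'\|\le\|F\|\|F'\|,\qquad\|FF'\|_x\le\|F\|_x\|F'\|+\|F\|\|F'\|_x .
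\]
Neither quantity increases if we force a vertex to belong to the argument of $F$. For distinct $u,v\in C$, let $\tau_{uv}(S)$ be the transmissivity between $u$ and $v$ in $G[S\cup\{u,v\}]$. Explicitly, $\tau_{uv}(S)=(q\Pr[\sigma_u=\sigma_v]-1)/(q-1)$ for a uniform proper coloring $\sigma$ of that graph.

\begin{lemma}\label{lem:coef}
\begin{enumerate}[(i)]
\item $\sum_{U\subseteq V\setminus C}K^{|U|}\,|[C\cup U]\Psi|\le4\mu^{\ell-1}$.
\item $\|\tau_{uv}\|\le\mu$ for all distinct $u,v\in C$.
\item For every $x\notin C$ there is $\eta:V\to[0,\infty)$ such that $\sum_{u\in C}\eta(u)\le2K\mu$, and $\|\tau_{uv}\|_x\le2\mu\,\eta(u)$ for all distinct $u,v\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(v,u)=K_u/q$ if $uv\in E$, and $M(v,u)=0$ otherwise. The row sums of $M$ are at most $3/360+\Delta K/q\le1/60$. Fix $x$ and put $\eta(v)=\sum_{k\ge0}(30M)^k(v,x)$. Then $\eta(x)\ge1$ and $M\eta\le\eta/30$. Since $K_vM(v,u)$ is symmetric, $\sum_vK_v\eta(v)\le2K_x$. This gives $\sum_{u\in C}\eta(u)\le2K\mu$.

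For a subtree $T$ of $G$ rooted at $v$, let $\wt(T)=\prod_{y\in T\setminus v}(2K_y/q)$. The trees rooted at any vertex have total weight at most $3/2$. This follows by induction on their depth, because $\exp(2\cdot\frac1{60}\cdot\frac32)\le\frac32$. Decomposing a tree along the path from $v$ to $y$, we obtain
\begin{equation}\label{eq:trees}
\sum_{T\ne\{v\}}\wt(T)\le\frac12,\qquad
\sum_T\wt(T)\sum_{y\in T\setminus v}\eta(y)\le\frac32\sum_{k\ge1}\big((3M)^k\eta\big)(v)\le\frac{\eta(v)}6 .
\end{equation}

Let $z(S)=q^{-|S|}P(G[S],q)>0$. Apply inclusion--exclusion over the monochromatic edges, and single out the component $\gamma$ of a vertex $v\in S$. This gives
\[
z(S)=\sum_{v\in\gamma\subseteq S}w(\gamma)\,z(S\setminus\gamma),\qquad w(\gamma)=q^{1-|\gamma|}\sum_{H}(-1)^{|E(H)|},
\]
where $H$ runs over the connected spanning subgraphs of $G[\gamma]$. By Penrose's inequality~\cite{Pen,Sokal}, the last sum is at most the number of spanning trees of $G[\gamma]$ in absolute value.

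For $X\subseteq V\setminus\{v\}$ let $R_{v,X}(S)=z(S\cap X)/z((S\cap X)\cup\{v\})$. We claim that
\begin{equation}\label{eq:R}
\|R_{v,X}\|\le2,\qquad\|\log R_{v,X}\|\le1,\qquad\|R_{v,X}\|_x\le\eta(v).
\end{equation}
We use induction on $|X|$. We have $1/R_{v,X}=1+F$, where
\[
F(S)=\sum_{\substack{v\in\gamma\subseteq X\cup\{v\}\\|\gamma|\ge2}}w(\gamma)\,\one[\gamma\setminus v\subseteq S]\,\frac{z((S\cap X)\setminus\gamma)}{z(S\cap X)} .
\]
When the indicator is $1$, the last ratio telescopes. It is a product of functions $R_{y,X'}$ with $X'\subsetneq X$, one for each $y\in\gamma\setminus v$. The induction hypothesis and~\eqref{eq:trees} give $\|F\|\le1/2$ and
\[
\|F\|_x\le\sum_T\wt(T)\sum_{y\in T\setminus v}\Big(\one[y=x]+\frac{\eta(y)}2\Big)\le\frac{\eta(v)}4 .
\]
The power series of $(1+F)^{-1}$ and $\log(1+F)$ now give~\eqref{eq:R}.

The same argument applies to $G\times K_2$, with the weights lifted from $G$. Requiring the two lifts of each vertex to be present or absent together does not increase the norm. Fix $v\in C$. On subsets of $V\setminus\{v\}$, the function $\Psi(S\cup\{v\})-\Psi(S)$ equals $2\log R_{v,V\setminus v}$ minus two such logarithms for $G\times K_2$. So its norm is at most $4$. Its coefficient at $S$ is $[S\cup\{v\}]\Psi$, and (i) follows.

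Finally, with $S'=S\cup\{u,v\}$, inclusion--exclusion gives
\[
\tau_{uv}(S)=\sum_{u,v\in\gamma\subseteq S'}w(\gamma)\,\frac{z(S'\setminus\gamma)}{z(S')} .
\]
The ratio is a product of $|\gamma|$ functions that satisfy~\eqref{eq:R}. Root the trees at $u$, and note that the factor $K_v=1/\mu$ is absent. Then~\eqref{eq:trees} gives
\[
\|\tau_{uv}\|\le2\mu\sum_{T\ne\{u\}}\wt(T)\le\mu,\qquad
\|\tau_{uv}\|_x\le2\mu\sum_{T\ne\{u\}}\wt(T)\sum_{y\in T}\frac32\eta(y)\le2\mu\,\eta(u).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:WC}}

We use the Koteck\'y--Preiss criterion~\cite{KP} in the following form; see~\cite[Theorem~5.4]{FV}. Consider finitely many polymers $U$, with sizes $|U|$, real activities $\zeta(U)$, and a symmetric, reflexive incompatibility relation. Let $\Xi$ be the sum of $\prod\zeta(U)$ over all families of pairwise compatible polymers. Suppose that for every $U$, the sum of $|\zeta(U')|e^{|U'|}$ over the polymers $U'$ incompatible with $U$ is at most $|U|$. Then $\Xi\ge\exp(-\sum_U|\zeta(U)|e^{|U|})$.

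\begin{proof}[Proof of Lemma~\ref{lem:WC}]
Call $U$ \emph{small} if $|U|\le\ell/10$. We have $\mu\le360\lambda$. By Lemma~\ref{lem:coef}(i), the contribution to $W_C$ of the sets that are not small has absolute value at most
\begin{equation}\label{eq:err1}
4q\lambda^\ell\,(360K^{-1/10})^\ell .
\end{equation}

Let $U\in\F$ be small. Every subgraph of $G[C\cup U]$ with fewer than $\ell$ vertices is bipartite. Attaching a bipartite graph at no more than one vertex does not change $\Rat$. So $[C\cup U]\Psi=0$ unless every component $Y$ of $G[U]$ has at least two neighbors on $C$. Call the remaining small sets in $\F$ \emph{relevant}. The \emph{span} of such a component $Y$ is the shortest arc that contains its neighbors on $C$.

A \emph{polymer} is a nonempty relevant set for which the spans of the components are connected under the relation of sharing an edge. The union of these spans is an arc $I(U)$. By Lemma~\ref{lem:geom}(iii), its number of edges satisfies $|I(U)|\le2|U|$. Two polymers are \emph{compatible} if they are disjoint and non-adjacent, and their arcs share no edge. By Lemma~\ref{lem:geom}(i), relevant sets correspond bijectively to compatible families of polymers of total size at most $\ell/10$.

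\medskip\noindent\textbf{Factorization.}\ \
Let $U=U_1\cup\dots\cup U_r$ be such a family. Then $G[C\cup U]$ is a ring of bipartite two-terminal graphs. These are the graphs $G[I(U_i)\cup U_i]$ and the $b\ge4\ell/5$ remaining edges of $C$.

If $T\subseteq C\cup U$ omits a terminal, then $G[T]$ is bipartite and $\Psi(T)=0$. Otherwise let $X$ be the product of the transmissivities around the ring in $G[T]$. Closing the ring contributes the factor $1+(q-1)X$ to $z(T)$. Since $\ell$ is odd, the double cover is one ring in which each two-terminal graph appears twice. Hence
\[
\Psi(T)=\log\big(1+(q-1)X^2\big)-2\log\big(1+(q-1)X\big)=\sum_{k\ge1}a_kX^k,
\]
where $a_1=-2(q-1)$ and $|a_k|\le3q^k$. The series converges because $|X|\le\lambda^b\le\lambda^2$.

For a polymer $U'$ whose arc has ends $u,v$ and interior $I^\circ$, put
\[
\zeta_k(U')=(-\lambda)^{-|I(U')|}\,[I^\circ\cup U']\big(\tau_{uv}^k\big).
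\]
The factors of $X$ depend on disjoint sets of non-terminal vertices. Therefore
\begin{equation}\label{eq:factor}
[C\cup U]\Psi=\sum_{k\ge1}a_k\,(-\lambda)^{\ell+(k-1)b}\prod_{i=1}^r\zeta_k(U_i).
\end{equation}

\medskip\noindent\textbf{Activities.}\ \
By Lemma~\ref{lem:coef}(ii), $\|\tau_{uv}^k\|\le\mu$. So the polymers with a given arc of $i$ edges satisfy $\sum K^{|U|}|\zeta_k(U)|\le(\mu/\lambda)^i\le360^i$. These polymers have $|U|\ge i/2$. Take $K$ so large that $\sum_{i\ge1}i\,(360K^{-1/4})^i\le1/4$. Then, for every edge $f$ of $C$ and every $x\notin C$,
\begin{equation}\label{eq:act}
\sum_{U:\,f\in I(U)}K^{|U|/2}|\zeta_k(U)|\le\frac14,\qquad\sum_{U\ni x}K^{|U|/2}|\zeta_1(U)|\le K\mu .
\end{equation}
For the second bound we use Lemma~\ref{lem:coef}(iii) in place of (ii), and sum over the first vertex and the length of the arc. The first bound also shows that the sum of $K^{|U|/2}|\zeta_k(U)|$ over all polymers is at most $\ell$.

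\medskip\noindent\textbf{The terms with $k\ge2$.}\ \
For each $k$, the sum of $\prod_i|\zeta_k(U_i)|$ over all families is at most $e^\ell$. Also $q\lambda^b\le2\lambda^{2\ell/5}\le1/2$, since $\ell\ge3$. So these terms of~\eqref{eq:factor} contribute at most
\begin{equation}\label{eq:err2}
12q\lambda^\ell\,(e\lambda^{2/5})^\ell
\end{equation}
to $W_C$ in absolute value.

\medskip\noindent\textbf{The main term.}\ \
As $\ell$ is odd, the terms with $k=1$ contribute $2(q-1)\lambda^\ell\,\Xi'$. Here $\Xi'$ is the sum of $\prod_i\zeta_1(U_i)$ over the compatible families of total size at most $\ell/10$. Let $\Xi$ be the same sum without the restriction on the total size. Then $|\Xi-\Xi'|\le K^{-\ell/20}e^\ell$.

By~\eqref{eq:act}, for every polymer $U$ the sum in the Koteck\'y--Preiss criterion is at most
\[
2|U|\cdot\tfrac14+(\Delta+1)|U|\,K\mu\le|U|,
\]
provided $C_0$ is large. Hence $\Xi\ge e^{-\ell}$. Combining this with~\eqref{eq:err1} and~\eqref{eq:err2}, we get
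\[
\frac{W_C}{q\lambda^\ell}\ge e^{-\ell}-2\,(eK^{-1/20})^\ell-12\,(e\lambda^{2/5})^\ell-4\,(360K^{-1/10})^\ell .
\]
If $K$ and then $C_0$ are large enough, the right-hand side is positive for every $\ell\ge3$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCSV} A.~Blanca, Z.~Chen, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Hardness of identity testing for restricted Boltzmann machines and Potts models. arXiv:2004.10805, 2020.

\bibitem{BW} G.~R.~Brightwell and P.~Winkler. Random colorings of a Cayley tree. In \emph{Contemporary Combinatorics}, Bolyai Soc. Math. Stud. 10, 2002.

\bibitem{Dob} R.~L.~Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2}, 177, 1996.

\bibitem{EN} R.~S.~Ellis and C.~M.~Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete}, 44, 1978.

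\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg}, 12, 1963.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{GSV} A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda. Inapproximability for antiferromagnetic spin systems in the tree non-uniqueness region. \emph{J. ACM}, 62, 2015.

\bibitem{GT} D.~Galvin and P.~Tetali. On weighted graph homomorphisms. In \emph{Graphs, Morphisms and Statistical Physics}, DIMACS Series 63, 2004.

\bibitem{GJ12} L.~A.~Goldberg and M.~Jerrum. Approximating the partition function of the ferromagnetic Potts model. \emph{J. ACM}, 59, 2012.

\bibitem{GJ14} L.~A.~Goldberg and M.~Jerrum. The complexity of approximately counting tree homomorphisms. arXiv:1305.6306, 2013.

\bibitem{Kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin. Probab. Comput.}, 10, 2001.

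\bibitem{Kal} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.

\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103, 1986.

\bibitem{LOS} J.~Lee, J.~Oh and J.~Seo. Counting homomorphisms in antiferromagnetic graphs via Lorentzian polynomials. arXiv preprint, 2025.

\bibitem{Pen} O.~Penrose. Convergence of fugacity expansions for classical systems. In \emph{Statistical Mechanics: Foundations and Applications}, Benjamin, 1967.

\bibitem{SSSZ} A.~Sah, M.~Sawhney, D.~Stoner and Y.~Zhao. A reverse Sidorenko inequality. \emph{Invent. Math.}, 221, 2020.

\bibitem{Sly} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS}, 2010.

\bibitem{Sokal} A.~D.~Sokal. Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions. \emph{Combin. Probab. Comput.}, 10, 2001.

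\bibitem{Zhao10} Y.~Zhao. The number of independent sets in a regular graph. \emph{Combin. Probab. Comput.}, 19, 2010.

\bibitem{Zhao11} Y.~Zhao. The bipartite swapping trick on graph homomorphisms. \emph{SIAM J. Discrete Math.}, 25, 2011.

\bibitem{Zhao17} Y.~Zhao. Extremal regular graphs: independent sets and graph homomorphisms. \emph{Amer. Math. Monthly}, 124, 2017.

\end{thebibliography}

\appendix

\section{Balanced directions: proof of Lemma~\ref{lem:bal}}\label{app:bal}

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
Write $q=2k$, and let $\xi$ be uniform among the vectors in $\{\pm1\}^q$ with sum zero. We show that every nonzero $v\in\V$ satisfies
\begin{equation}\label{eq:subg}
\E\exp\Big(\sum_a\xi_av_a\Big)<\exp\Big(\frac k{2k-1}\sum_av_a^2\Big)=\exp\Big(\frac12\,\E\Big(\sum_a\xi_av_a\Big)^2\Big).
\end{equation}
This implies the lemma. Indeed, by invariance of $\pi_0$, the quantity $e^{\Lambda(h)}$ is the $\pi_0$-average of the left-hand side with $v=|h|x/q$. The exponent on the right depends only on $|x|$, so it is constant on the support of $\pi_0$. Its $\pi_0$-average is $\frac s2|h|^2$.

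To prove~\eqref{eq:subg}, expand each hyperbolic cosine into exponentials to check that
\[
\E\exp\Big(\sum_a\xi_av_a\Big)=\frac{\int_0^\pi\prod_a\cosh(v_a+\mathrm i\varphi)\,d\varphi}{\int_0^\pi\cos^{2k}\varphi\,d\varphi}.
\]
For $\varphi\ne\pi/2$, the product formula for the cosine gives
\[
|\cosh(t+\mathrm i\varphi)|^2=\cos^2\varphi+\sinh^2t=\cos^2\varphi\prod_{l\in\mathbb Z}\Big(1+\frac{t^2}{(\varphi-\pi/2-l\pi)^2}\Big).
\]
This is a log-concave function of $t^2$. Put $t=(\frac1q\sum_av_a^2)^{1/2}>0$. By Jensen's inequality, the left-hand side of~\eqref{eq:subg} is at most
\[
I_k(t):=\frac{\int_0^\pi(\cos^2\varphi+\sinh^2t)^k\,d\varphi}{\int_0^\pi\cos^{2k}\varphi\,d\varphi}.
\]
It remains to show that $I_k(t)<e^{\gamma_kt^2}$, where $\gamma_k=2k^2/(2k-1)$.

For $k=1$ this reads $\cosh2t<e^{2t^2}$. For $k\ge2$ we have $I_k'(t)=\gamma_k\sinh(2t)\,I_{k-1}(t)$. Moreover,
\[
\sinh2t\le2t\,e^{2t^2/3}\qquad\text{and}\qquad\gamma_k-\gamma_{k-1}=1-\frac1{(2k-1)(2k-3)}\ge\frac23 .
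\]
By induction, $I_k'(t)<2\gamma_kt\,e^{\gamma_kt^2}$ for $t>0$. Integrating from $I_k(0)=1$ completes the proof.
\end{proof}

\end{document}
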